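# A short proof of convergence to the ternary Boltzmann hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ampatzoglou and Pavlović proved that the BBGKY hierarchy for particles with instantaneous ternary interactions converges to the ternary Boltzmann hierarchy. We prove their theorem, with its rate of convergence, by one contraction estimate for the difference of the two solutions. The proof uses no collision trees, pseudo-trajectories or cutoffs. It also gives a stronger mode of convergence, and the endpoint rate $\epsilon^{1/2}$ when the Hölder exponent of the data exceeds $1/2$.

## 1. Introduction

### Known results

The main theorem of Ampatzoglou and Pavlović [AP, Theorem 6.9] concerns the scaling $N\epsilon^{d-1/2}=2^{1-d/2}$. It states that mild solutions of the ternary BBGKY hierarchy converge in observables to the mild solution of the Boltzmann hierarchy, on the interval of local well-posedness. For tensorized $C^{0,\gamma}$ data, [AP, Corollary 6.11] states the rate $O(\epsilon^r)$ for every $r<\min\{1/2,\gamma\}$.

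The proof occupies Sections 7–11 of [AP], with some details in [A]. It follows Lanford [L] and Gallagher, Saint-Raymond and Texier [GST]. Both solutions are expanded in series and truncated, and pseudo-trajectories are compared term by term, using six auxiliary parameters. Recollisions are controlled through the Jacobian of a transition map and estimates for intersections of cylinders with ellipsoids. The later treatments of binary-ternary and higher order collisions [AP2, APW] follow the same scheme. I know of no other proof.

### What is new

We subtract the two Duhamel equations and estimate the difference in a weighted supremum norm, on configurations whose backward motion is free. The weight is a Maxwellian in which one or two particles are marked. A marked particle has a wider Gaussian, and a marked pair carries the factor $1+|v_i-v_j|^{-\alpha}$, where $0<\alpha<1$. Two facts make the estimate close:

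- The Duhamel operator is still a contraction for this weight, on the same time interval (Lemma 4).
- The recollisions caused by one collision cost at most $C\epsilon^\alpha$ times the weight (Lemma 5).

Both follow from the observation that, for a fixed impact direction, scattered velocities are affine functions of the incoming ones. The geometry then reduces to the local integrability of $|z|^{-\alpha}$ on the real line (Lemma 3).

The outcome is a pointwise stability estimate, Theorem 2, which implies both the theorem and the rate of [AP]. Its proof uses no result of [AP] or of any other paper.

Our argument also avoids a difficulty in the proof of the rate in [AP]. The geometric lemmas there need a velocity cutoff $\eta\gg\epsilon$, while the final choice is $\eta\ll\epsilon^{(4d+2)\min\{1/2,\gamma\}/(d-1)}$. I do not see how to reconcile these when $\gamma\ge 1/4$. Theorem 1(b) shows that the stated rate is correct.

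### Borrowed ideas

The a priori bound with time-dependent Maxwellian weights is classical [L, U, GST]. Convergence on backward-free configurations is the "one-sided" convergence studied in [D, BGSS]. Integrable singularities in relative velocities occur in recollision estimates for hard spheres, for example in [BGS]. The partition function estimate in Section 6 is the standard one of [GST, AP]. All that we need is proved below.

## 2. Setting and results

Let $d\ge2$, $N\ge3$ and $N\epsilon^{d-1/2}=2^{1-d/2}$. Then $\epsilon<1$ and $1/N\le C_d\,\epsilon$. We regard a sequence $F=(f^{(s)})_{s\ge1}$ as one function of $Z=(X,V)\in\bigsqcup_s\mathbb R^{2ds}$. The letter $s$ always denotes the number of particles in $Z$.

### Collisions

For $v\in\mathbb R^d$, $w=(w_1,w_2)\in\mathbb R^{2d}$ and $\omega=(\omega_1,\omega_2)\in\mathbb S^{2d-1}$, put

$$b=\omega_1\cdot(w_1-v)+\omega_2\cdot(w_2-v),\qquad c=\frac{b}{1+\omega_1\cdot\omega_2},\qquad B=\frac{b_+}{\sqrt{1+\omega_1\cdot\omega_2}}.$$

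Define triples of velocities $u^\pm=(u_0^\pm,u_1^\pm,u_2^\pm)$ by

$$u^-=(v,w_1,w_2),\qquad u^+=\big(v+c(\omega_1+\omega_2),\ w_1-c\omega_1,\ w_2-c\omega_2\big).$$

The vector $n=(-\omega_1-\omega_2,\omega_1,\omega_2)$ satisfies $|n|^2=2(1+\omega_1\cdot\omega_2)\in[1,3]$ and $n\cdot u^-=b$. So $u^+$ is the reflection of $u^-$ in $n^\perp$, and

$$|u^\pm|^2=|v|^2+|w|^2,\qquad n\cdot u^\pm=\mp b,\qquad B\le\sqrt2\,(|v|+|w|).\tag{1}$$

Given $(X,V)$ and $i\le s$, take $v=v_i$ in these formulas. Form $V^{i,\pm}$ from $V$ by replacing $v_i$ with $u_0^\pm$ and appending $u_1^\pm,u_2^\pm$. Put

$$X^{i,\pm}=(X,\ x_i\pm\sqrt2\epsilon\omega_1,\ x_i\pm\sqrt2\epsilon\omega_2),\qquad X^i=(X,x_i,x_i).$$

The collision operators of [AP] are

$$\mathcal C_NG(X,V)=A_s\sum_{i,\pm}\pm\int B\,G(X^{i,\pm},V^{i,\pm})\,d\omega\,dw,$$

$$\mathcal CG(X,V)=\sum_{i,\pm}\pm\int B\,G(X^{i},V^{i,\pm})\,d\omega\,dw.$$

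In our scaling their prefactor is $A_s=(1-\frac sN)_+(1-\frac{s+1}N)_+$. Thus $0\le A_s\le 1$ and $1-A_s\le 3s/N$.

### The hierarchies

The $s$-particle phase space is

$$\mathcal D_s=\{(X,V):\ |x_i-x_j|^2+|x_i-x_k|^2\ge2\epsilon^2\ \text{ for all }i<j<k\}.$$

Call a triple $i<j<k$ *close* if $|x_i-x_j|^2+|x_i-x_k|^2\le2\epsilon^2$. Any two members of a close triple are within distance $2\epsilon$.

Let $\Psi^t$ be the billiard flow in $\mathcal D_s$. Particles move in straight lines through the interior. When the motion hits the boundary transversally, with exactly one triple in contact, the velocities of that triple undergo the reflection above with $\omega=(x_j-x_i,x_k-x_i)/(\sqrt2\epsilon)$. Let $\Gamma$ be the set of configurations for which this defines a trajectory for all negative times.

The mild BBGKY and Boltzmann hierarchies are

$$F_N(t,Z)=F_{N,0}(\Psi^{-t}Z)+\int_0^t\mathcal C_NF_N(\tau,\Psi^{\tau-t}Z)\,d\tau\qquad(Z\in\Gamma),\tag{2}$$

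$$F(t,X,V)=F_0(X-tV,V)+\int_0^t\mathcal CF\big(\tau,X-(t-\tau)V,V\big)\,d\tau,\tag{3}$$

with $F_N=0$ off $\Gamma$. We read these equations pointwise, for Borel functions. Section 7 checks that this agrees with the $L^\infty$ formulation of [AP]. As in [AP], the convergence theorem is a statement about (2) and (3). The formal derivation of (2) from the Liouville equation is not part of it.

Call $(X,V)$ *free* if $X-\theta V$ has no close triple for any $\theta>0$. We use only two properties of the flow, both immediate from its definition:

- It conserves $|V|$.
- A free configuration lies in $\Gamma$ and satisfies $\Psi^{-\theta}(X,V)=(X-\theta V,V)$ for $\theta\ge0$.

### The time interval

Fix $\beta_0>0$ and $\mu_0\in\mathbb R$. For $0\le t\le T$ put

$$\lambda=\frac{\beta_0}{2T},\qquad \beta_t=\beta_0-\lambda t,\qquad \mu_t=\mu_0-\lambda t,$$

$$m_t(v)=e^{-\mu_t-\beta_t|v|^2/2},\qquad M_t(V)=\prod_{i=1}^sm_t(v_i).$$

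Write $\langle v\rangle=1+|v|^2/2$, so that $\partial_tm_t=\lambda\langle v\rangle m_t$. We fix any $T>0$ such that

$$2\int B\,m_T(w_1)m_T(w_2)\,d\omega\,dw\le\frac\lambda2\langle v\rangle\qquad\text{for all }v.\tag{4}$$

The function $m_T$ does not depend on $T$, so by (1) this holds for all $T\le T_0(d,\beta_0,\mu_0)$. It holds in particular for the well-posedness time of [AP]; see Section 7.

Suppose that, for some $L$ independent of $N$,

$$|F_0|\le LM_0,\qquad |F_{N,0}|\le LM_0.\tag{5}$$

Section 3 shows that (2) and (3) then have unique solutions on $[0,T]$ bounded by a multiple of $M_t$. For $\sigma>0$ let $\Delta_s(\sigma)=\{X:|x_i-x_j|>\sigma\text{ for all }i<j\}$, and put

$$\mathcal E_N(s,\sigma)=\sup_{0\le t\le T}\ \sup_{X\in\Delta_s(\sigma)}\int_{\mathbb R^{ds}}\big|f_N^{(s)}-f^{(s)}\big|(t,X,V)\,dV.$$

### Results

**Theorem 1.**

**(a)** *Assume (5). Suppose that, for each $s$, the function $f_0^{(s)}$ is uniformly continuous and $\sup_{\mathcal D_s}|f_{N,0}^{(s)}-f_0^{(s)}|\to0$ as $N\to\infty$. Then $\mathcal E_N(s,\sigma)\to0$ for all $s$ and $\sigma$.*

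**(b)** *Let $f_0\in C^{0,\gamma}(\mathbb R^{2d})$, $0<\gamma\le1$, be a probability density with $f_0\le m_0/4$. Let $F_0=(f_0^{\otimes s})_s$, and let $F_{N,0}$ be the conditioned data*

$$f_{N,0}^{(s)}=\mathcal Z_N^{-1}\int\mathbf 1_{\mathcal D_N}f_0^{\otimes N}\,dz_{s+1}\cdots dz_N\quad(s\le N),\qquad \mathcal Z_k=\int_{\mathcal D_k}f_0^{\otimes k},$$

*with $f_{N,0}^{(s)}=0$ for $s>N$. Then $f^{(s)}=f^{\otimes s}$, where $f$ is the mild solution with datum $f_0$ of the ternary Boltzmann equation*

$$\partial_tf+v\cdot\nabla_xf=\int B\Big(\prod_{p=0}^2f(t,x,u_p^+)-\prod_{p=0}^2f(t,x,u_p^-)\Big)\,d\omega\,dw.\tag{6}$$

*Moreover, $\mathcal E_N(s,\sigma)=O(\epsilon^{1/2}+\epsilon^r)$ for all $s$, $\sigma$ and $0<r<\gamma$.*

For a test function $\phi(V)$, the observables $\int\phi f_N^{(s)}dV$ and $\int\phi f^{(s)}dV$ differ on $[0,T]\times\Delta_s(\sigma)$ by at most $\|\phi\|_\infty\,\mathcal E_N(s,\sigma)$. So (a) contains [AP, Theorem 6.9]. Part (b) contains [AP, Corollary 6.11], whose hypothesis is $f_0\le m_0/(2e)$.

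To state the estimate behind Theorem 1, fix $\alpha\in(0,1)$ and put $g_t=m_t^{-\alpha}$. For a set $I\subset\{1,\dots,s\}$ of one or two *marked* particles, define

$$U_{I,t}(V)=M_t(V)\,\rho_I(V)\prod_{i\in I}g_t(v_i),\qquad \rho_{\{i\}}=1,\qquad\rho_{\{i,j\}}=1+|v_i-v_j|^{-\alpha}.$$

Our weight is

$$U_t=\sum_{1\le|I|\le2}U_{I,t}\ \in(0,\infty].$$

Call $(X,Y,V)$ *admissible* if $(X,V)$ is free and $\max_i|x_i-y_i|\le s\epsilon$.

**Theorem 2.** *Assume (5), and let*

$$\delta_N=\sup\frac{|F_{N,0}(X,V)-F_0(Y,V)|}{U_0(V)},$$

*the supremum being over all $s$ and all admissible $(X,Y,V)$. Then, for all $t\in[0,T]$ and all admissible $(X,Y,V)$,*

$$|F_N(t,X,V)-F(t,Y,V)|\le C(\delta_N+L\epsilon^\alpha)\,U_t(V).$$

Here and in Sections 3–5, $C$ depends only on $d,\beta_0,\mu_0,T,\alpha$. In particular it is independent of $s$ and $N$.

Both $M_t$ and $U_t$ increase with $t$. Since $\beta_t\ge\beta_0/2$, we also have

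$$(1+|v|)^2\le Cg_t(v),\qquad\text{and hence}\qquad (s+|V|^2)M_t(V)\le CU_t(V).\tag{7}$$

## 3. The a priori bound

For a nonnegative function $W$ of the velocities, put

$$\mathcal KW(V)=\sum_{i,\pm}\int B\,W(V^{i,\pm})\,d\omega\,dw.$$

If $|G|\le W$, then $|\mathcal C_NG|$ and $|\mathcal CG|$ are at most $\mathcal KW$. By (1),

$$M_t(V^{i,\pm})=M_t(V)\,m_t(w_1)m_t(w_2).\tag{8}$$

So (4) gives $\mathcal KM_t\le\frac12\partial_tM_t$, and therefore

$$\int_0^t\mathcal KM_\tau\,d\tau\le\tfrac12M_t.\tag{9}$$

The majorant $\frac12\partial_tM_t$ depends on $V$ only through $s$ and $|V|$, which both flows conserve. The integral operators in (2) and (3) thus have norm at most $1/2$ on the Banach space of Borel functions with norm $\sup_{t,Z}|G(t,Z)|/M_t(V)$. Each equation has a unique solution in this space, and

$$|F_N(t)|\le2LM_t,\qquad|F(t)|\le2LM_t.\tag{10}$$

## 4. Three estimates

Put $\kappa=(1-\alpha)\beta_0/8$.

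**Lemma 3.** *Let $\xi$ be one of the velocities $u_p^\pm$ other than $u_0^-=v$, or a difference $u_p^\pm-u_q^\pm$ with $p\ne q$ and equal signs. Then, for all $v,y\in\mathbb R^d$ and all unit vectors $\nu\in\mathbb R^d$,*

$$\int|\nu\cdot(\xi-y)|^{-\alpha}e^{-\kappa|w|^2}\,d\omega\,dw\le C.$$

*Proof.* For fixed $\omega$, the function $w\mapsto\nu\cdot(\xi-y)$ is affine. Let $\ell(\omega)\in\mathbb R^{2d}$ be its gradient. Since $\alpha<1$,

$$\sup_{z_0\in\mathbb R}\int_{\mathbb R}|z-z_0|^{-\alpha}e^{-\kappa z^2}dz<\infty.$$

Taking one coordinate axis along $\ell(\omega)$, we see that the $w$-integral is at most $C|\ell(\omega)|^{-\alpha}$.

We claim that $|\ell(\omega)|\ge\frac23|a\cdot\omega|$ for some unit vector $a\in\mathbb R^{2d}$ independent of $\omega$. Note that $\nabla_wc=\omega/(1+\omega_1\cdot\omega_2)$ has length at least $2/3$.

- If $\xi=u_0^+$, then $\ell=\big((\nu,\nu)\cdot\omega\big)\nabla_wc$. Take $a=(\nu,\nu)/\sqrt2$.
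- In every other case $\ell\in\ell_0+\mathbb R\omega$, where $\pm\ell_0$ is one of $(\nu,0)$, $(0,\nu)$, $(\nu,-\nu)$. Then $|\ell|\ge|\ell_0|\sin\angle(\ell_0,\omega)\ge|a\cdot\omega|$ for any unit vector $a\perp\ell_0$.

Finally,

$$\int_{\mathbb S^{2d-1}}|a\cdot\omega|^{-\alpha}d\omega=C\int_{-1}^1|z|^{-\alpha}(1-z^2)^{d-3/2}\,dz<\infty.\qquad\square$$

**Lemma 4 (contraction).** *There is $\Lambda=\Lambda(d,\beta_0,\mu_0,T,\alpha)\ge0$ such that, for $0\le t\le T$,*

$$\int_0^te^{\Lambda\tau}\,\mathcal KU_\tau\,d\tau\le\tfrac12e^{\Lambda t}U_t.$$

*Proof.* We may assume that the $v_i$ are distinct, since otherwise the right side is infinite. It suffices to prove $\mathcal KU\le\frac12(\partial_t+\Lambda)U$, where we omit the time index.

Fix $i\le s$ and a marked set $J\subset\{1,\dots,s+2\}$. Let $I$ be the set obtained from $J$ by replacing $s+1$ and $s+2$ with $i$.

*Case $i\notin I$.* Then $J=I$, and (8) and (4) give

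$$\sum_\pm\int B\,U_J(V^{i,\pm})\,d\omega\,dw\le\frac\lambda2\langle v_i\rangle\,U_I(V).$$

*Case $i\in I$.* At most six sets $J$ give the same $I$. By (1), the product of $g$ over the marked members of the colliding triple is at most $Cg(v_i)e^{\alpha\beta_t|w|^2/2}$. Also $(1-\alpha)\beta_t/2\ge2\kappa$. Using (8) and the bound on $B$, we obtain

$$B\,U_J(V^{i,\pm})\le C(1+|v_i|)\,M(V)\prod_{j\in I}g(v_j)\cdot\rho_J(V^{i,\pm})\,e^{-\kappa|w|^2}.$$

The factor $\rho_J(V^{i,\pm})$ has one of three forms:

- It is $1$ if $|J|=1$.
- It is $\rho_I(V)$ if $J=I$ and the sign is $-$.
- Otherwise it is $1+|\xi-y|^{-\alpha}$, with $\xi$ as in Lemma 3 and $y$ equal to $0$ or to some $v_j$.

In each case its integral against $e^{-\kappa|w|^2}d\omega\,dw$ is at most $C\rho_I(V)$. For the last form this follows from Lemma 3, since $|\xi-y|\ge|\nu\cdot(\xi-y)|$.

Summing both cases over $i$ and $J$ gives

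$$\mathcal KU\le\sum_IU_I\Big[\frac\lambda2\sum_{i\notin I}\langle v_i\rangle+C_1\sum_{i\in I}(1+|v_i|)\Big]$$

for a constant $C_1$. On the other hand,

$$\frac12(\partial_t+\Lambda)U=\sum_IU_I\Big[\frac\lambda2\sum_{i\notin I}\langle v_i\rangle+\frac{(1-\alpha)\lambda}2\sum_{i\in I}\langle v_i\rangle+\frac\Lambda2\Big].$$

Since $\langle v\rangle$ grows quadratically, we can choose $\Lambda\ge0$ so that $C_1(1+|v|)\le\frac12(1-\alpha)\lambda\langle v\rangle+\frac14\Lambda$ for all $v$. As $|I|\le2$, this proves the lemma. $\square$

We next record an elementary inequality. For $x\in\mathbb R^d$ choose a unit vector $\nu_x\perp x$, which is possible because $d\ge2$. If $|x-\theta u|\le4\epsilon$ for some $\theta$, then

$$|x|\,|\nu_x\cdot u|\le|x\wedge u|=|(x-\theta u)\wedge u|\le4\epsilon|u|.$$

Consequently

$$\mathbf 1\{\exists\theta:\ |x-\theta u|\le4\epsilon\}\le\Big(\frac{4\epsilon\,|u|}{|x|\,|\nu_x\cdot u|}\Big)^\alpha,\tag{11}$$

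where the right side is read as $+\infty$ if the denominator vanishes.

**Lemma 5 (recollisions).** *Let $(X,V)$ be free, let $t\in[0,T]$, and put $X_\tau=X-(t-\tau)V$. Let $\chi^{i,\pm}(\tau,\omega,w)$ be the indicator that $(X_\tau^{i,\pm},V^{i,\pm})$ is not free. Then*

$$\int_0^t\sum_{i,\pm}\int B\,\chi^{i,\pm}\,M_\tau(V^{i,\pm})\,d\omega\,dw\,d\tau\le C\epsilon^\alpha U_t(V).$$

*Proof.* Again assume that the $v_i$ are distinct. Suppose that $B\chi^{i,\pm}\ne0$. Then $b>0$, and $X_\tau^{i,\pm}-\theta V^{i,\pm}$ has a close triple for some $\theta>0$.

This triple is not $\{i,s+1,s+2\}$, because by (1)

$$\sum_{p=1}^2\big|\pm\sqrt2\epsilon\omega_p-\theta(u_p^\pm-u_0^\pm)\big|^2\ge2\epsilon^2\mp2\sqrt2\,\epsilon\theta\,n\cdot u^\pm=2\epsilon^2+2\sqrt2\,\epsilon\theta b>2\epsilon^2.$$

So it contains a particle $j\le s$ with $j\ne i$.

Since $(X_\tau,V)$ is free, the triple also contains a new or deflected particle: either $s+1$, or $s+2$, or (for the sign $+$) particle $i$. That particle starts within $\sqrt2\epsilon$ of $x_i(\tau)$, with a velocity $\xi=u^\pm_p$ covered by Lemma 3, and comes within $2\epsilon$ of particle $j$. Hence

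$$|x-\theta(\xi-v_j)|\le4\epsilon,\qquad\text{where } x=x_i(\tau)-x_j(\tau).$$

On $\{b>0\}$ we may therefore bound $\chi^{i,\pm}$ by the sum, over $j\neq i$ and at most three choices of $\xi$, of the right side of (11) with $u=\xi-v_j$. By (1) and (7),

$$B\,|\xi-v_j|^\alpha\,m_\tau(w_1)m_\tau(w_2)\le C(1+|v_i|)^2(1+|v_j|)\,e^{-\kappa|w|^2}\le Cg_t(v_i)g_t(v_j)\,e^{-\kappa|w|^2}.$$

The vectors $x$ and $\nu_x$ do not depend on $(\omega,w)$. By (8) and Lemma 3, the quantity to be estimated is thus at most

$$C\epsilon^\alpha M_t(V)\sum_{i\ne j}g_t(v_i)g_t(v_j)\int_0^t|x_i(\tau)-x_j(\tau)|^{-\alpha}\,d\tau.$$

Let $\tau_0\in\mathbb R$ be the time of closest approach of the straight paths of $i$ and $j$. Then $|x_i(\tau)-x_j(\tau)|\ge|v_i-v_j|\,|\tau-\tau_0|$. Since $\alpha<1$, the last integral is at most $C|v_i-v_j|^{-\alpha}\le C\rho_{\{i,j\}}(V)$. $\square$

## 5. Proof of Theorem 2

Let

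$$\Theta=\sup\frac{|F_N(t,X,V)-F(t,Y,V)|}{e^{\Lambda t}U_t(V)},$$

the supremum being over $t\in[0,T]$, all $s$, and all admissible $(X,Y,V)$. It is finite by (10) and (7). We may assume $\Theta>0$.

Fix $t$ and an admissible $(X,Y,V)$ with $U_t(V)<\infty$. Put $X_\tau=X-(t-\tau)V$ and $Y_\tau=Y-(t-\tau)V$. Then $(X_\tau,Y_\tau,V)$ is admissible for $0\le\tau\le t$. Since $(X,V)$ is free, subtracting (3) from (2) gives

$$F_N(t,X,V)-F(t,Y,V)=F_{N,0}(X_0,V)-F_0(Y_0,V)+\int_0^t\sum_{i,\pm}\pm\int B\,D^{i,\pm}\,d\omega\,dw\,d\tau,$$

where

$$D^{i,\pm}=A_sF_N(\tau,X_\tau^{i,\pm},V^{i,\pm})-F(\tau,Y_\tau^i,V^{i,\pm}).$$

If $\chi^{i,\pm}=0$, then $(X_\tau^{i,\pm},Y_\tau^i,V^{i,\pm})$ is admissible, because $s\epsilon+\sqrt2\epsilon\le(s+2)\epsilon$. If $\chi^{i,\pm}=1$, we use (10). We also use (10) to replace $A_s$ by $1$. This gives

$$|D^{i,\pm}|\le\Theta e^{\Lambda\tau}U_\tau(V^{i,\pm})+4L\,\chi^{i,\pm}M_\tau(V^{i,\pm})+\frac{6Ls}N\,M_\tau(V^{i,\pm}).$$

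Integrate the three terms using Lemma 4, Lemma 5 and (9), respectively:

$$|F_N(t,X,V)-F(t,Y,V)|\le\delta_NU_0+\frac\Theta2e^{\Lambda t}U_t+CL\epsilon^\alpha U_t+\frac{3Ls}NM_t.$$

Now $U_0\le U_t$, $sM_t\le CU_t$ and $1/N\le C\epsilon^\alpha$. Dividing by $e^{\Lambda t}U_t$ and taking the supremum yields

$$\Theta\le\delta_N+\frac\Theta2+CL\epsilon^\alpha.$$

Since $\Theta$ is finite, Theorem 2 follows. $\square$

## 6. Proof of Theorem 1

### Integration over velocities

Let $X\in\Delta_s(\sigma)$. If $(X,V)$ is not free, then $|x_i-x_j-\theta(v_i-v_j)|\le2\epsilon$ for some $i<j$ and some $\theta$. By (11),

$$\int_{\{V:\,(X,V)\text{ not free}\}}M_T\,dV\le\Big(\frac{4\epsilon}\sigma\Big)^\alpha\sum_{i<j}\int\frac{|v_i-v_j|^\alpha}{|\nu_{x_i-x_j}\cdot(v_i-v_j)|^\alpha}\,M_T\,dV\le C_{s,\sigma}\,\epsilon^\alpha.$$

The integrals in the sum are finite because $\alpha<1$, and they do not depend on $X$, by rotation invariance. Also $\int U_T\,dV<\infty$ for each $s$.

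Apply Theorem 2 with $Y=X$ where $(X,V)$ is free, and (10) elsewhere. We obtain

$$\mathcal E_N(s,\sigma)\le C_{s,\sigma}(\delta_N+L\epsilon^\alpha).\tag{12}$$

It remains to estimate $\delta_N$, which involves only the initial data.

### Part (a)

Let $R>0$. Where $s+|V|^2\ge R$, the quotient defining $\delta_N$ is at most $CL/R$, by (5) and (7).

Where $s+|V|^2<R$, only finitely many $s$ occur, and $U_0$ is bounded below by a positive constant. There the numerator is at most

$$\sup_{\mathcal D_s}|f_{N,0}^{(s)}-f_0^{(s)}|+|f_0^{(s)}(X,V)-f_0^{(s)}(Y,V)|.$$

This tends to $0$ uniformly, by the hypotheses and because $\max_i|x_i-y_i|\le R\epsilon$.

Thus $\limsup_N\delta_N\le CL/R$ for every $R$. So $\delta_N\to0$, and (12) proves (a).

### Part (b)

Constants may now also depend on $f_0$ and $\gamma$.

*The limit is a tensor power.* Consider the Duhamel map of (6) on the Borel functions with $|f(t)|\le m_t/2$, in the norm $\sup|f(t)|/m_t$. By (9) with $s=1$, its values have norm at most $\frac14+\frac12\cdot\frac18<\frac12$, and its Lipschitz constant is at most $\frac12\cdot\frac34$. So (6) has a mild solution $f$ in this set. Any mild solution bounded by $m_t$, as in [AP], coincides with $f$, by the same estimate with constant $\frac12(1+\frac12+\frac14)<1$.

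Along free trajectories $f$ is absolutely continuous in time. The product rule then shows that $(f^{\otimes s})_s$ solves (3). By the uniqueness in Section 3, $f^{(s)}=f^{\otimes s}$.

*The conditioning error.* Put

$$h=N\,\big|\{x\in\mathbb R^d:|x|\le2\epsilon\}\big|\int m_0\,dv=C\epsilon^{1/2},$$

and take $N$ so large that $h\le1/2$. A particle with law $f_0$ lies within $2\epsilon$ of a given point with probability at most $h/N$. A particle farther than $2\epsilon$ from all others belongs to no close triple. With $\mathcal Z_0=1$, it follows that

$$(1-h)\mathcal Z_k\le\mathcal Z_{k+1}\le\mathcal Z_k\qquad(0\le k<N).$$

For $s\le N$ and $Z\in\mathcal D_s$ we have $f_{N,0}^{(s)}(Z)=f_0^{\otimes s}(Z)\,P/\mathcal Z_N$. Here $P$ is the probability that $N-s$ independent particles with law $f_0$ complete $Z$ to a configuration in $\mathcal D_N$.

For this event it is necessary that the added particles form a configuration in $\mathcal D_{N-s}$. It is sufficient that, in addition, none lies within $2\epsilon$ of a particle of $Z$. For $s<N$, a union bound over the $s(N-s)$ pairs gives

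$$\mathcal Z_{N-s}\ge P\ge\mathcal Z_{N-s}-sh\,\mathcal Z_{N-s-1}\ge(1-2sh)\mathcal Z_{N-s}.$$

For $s=N$ we have $P=\mathcal Z_0$. In both cases

$$1-2sh\le P/\mathcal Z_N\le(1-h)^{-s}\le\min\{2^s,\ 1+2^{s+1}sh\}.$$

Since $f_0^{\otimes s}\le4^{-s}M_0$, condition (5) holds with $L=1$. Moreover, on $\mathcal D_s$,

$$|f_{N,0}^{(s)}-f_0^{\otimes s}|\le C\epsilon^{1/2}M_0\le C\epsilon^{1/2}U_0.\tag{13}$$

This also holds for $s>N$, where the left side is at most $4^{-N}M_0$.

*The displacement error.* Interpolating between the Hölder bound and $0\le f_0\le m_0$ gives

$$|f_0(x,v)-f_0(y,v)|\le C|x-y|^{\alpha\gamma}\,m_0(v)^{1-\alpha}.$$

Move the particles from $X$ to $Y$ one at a time. For admissible $(X,Y,V)$ we get

$$|f_0^{\otimes s}(X,V)-f_0^{\otimes s}(Y,V)|\le C(s\epsilon)^{\alpha\gamma}\,4^{1-s}\sum_iU_{\{i\},0}(V)\le C\epsilon^{\alpha\gamma}U_0(V).\tag{14}$$

By (13) and (14), $\delta_N\le C(\epsilon^{1/2}+\epsilon^{\alpha\gamma})$. Choose $\alpha=r/\gamma$. Since $\epsilon^\alpha\le\epsilon^r$, estimate (12) proves (b). $\square$

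For $s=1$ every configuration is free. So Theorem 2 also gives, in case (b), the pointwise bound

$$|f_N^{(1)}-f|(t,x,v)\le C(\epsilon^{1/2}+\epsilon^r)\,m_t(v)^{1-r/\gamma}\qquad\text{on }[0,T]\times\mathbb R^{2d}.$$

## 7. Agreement with the conventions of [AP]

The proofs of Theorems 1 and 2 are complete. This section checks that our formulation loses nothing compared with [AP].

**The time.** In [AP, Section 5], $T$ is fixed by bounding the gain and loss terms separately and making the resulting constant at most $1/8$. That is, (9) holds there with $1/8$ in place of $1/2$. Take $t=T$ and $V=(v,\dots,v)$ in that inequality:

$$\int_0^Ts\,e^{-s\lambda\langle v\rangle(T-\tau)}\Big(2\int B\,m_\tau(w_1)m_\tau(w_2)\,d\omega\,dw\Big)d\tau\le\frac18.$$

Letting $s\to\infty$ gives (4) with $\lambda/8$ in place of $\lambda/2$. Our results therefore cover the whole time interval of [AP].

**Null sets.** The hypotheses of [AP] on $F_{N,0}$ use essential suprema. Choose a Borel representative, and redefine it to equal $F_0$ on the null set where the corresponding pointwise bounds fail. The hypotheses of Theorem 1(a) then hold everywhere.

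This choice does not affect the $L^\infty$ solution. The $L^\infty$ formulation presupposes that $\Psi$ is defined almost everywhere and preserves Lebesgue measure [AP, Theorem 3.14], and it reads (2) along the flow [AP, Remark 5.3]. Accordingly, call $G(t,Z)$ *negligible* if there is a null set $E$ such that $G(t,Z)=0$ unless $Z\in\Gamma$ and $\Psi^{-t}Z\in E$. We check that the integral operator in (2) preserves negligibility.

The map $(Z,\omega,w)\mapsto Z'=(X',V')=(X^{i,\pm},V^{i,\pm})$ parametrizes a contact hypersurface. Free motion is transversal to this hypersurface where $b>0$. So for each rational $q$ the map

$$H_q(\tau,Z,\omega,w)=(X'-(\tau-q)V',\,V')$$

is a local diffeomorphism on $\{b>0\}$. If $b>0$ and $Z'\in\Gamma$, the backward trajectory of $Z'$ begins with a free flight. Hence $\Psi^{-\tau}Z'=\Psi^{-q}H_q(\tau,Z,\omega,w)$ for some rational $q$ slightly less than $\tau$.

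The parameters with $b>0$ and $\Psi^{-\tau}Z'\in E$ thus lie in a countable union of null sets. So $\mathcal C_NG=0$ for almost every $(\tau,Z)$. By Fubini's theorem and invariance of the measure,

$$\int_0^T|\mathcal C_NG|(\tau,\Psi^\tau Z_0)\,d\tau=0\qquad\text{for almost every }Z_0,$$

which is the required negligibility.

The contraction of Section 3 therefore passes to classes modulo negligible functions. Its unique fixed point there is the mild solution of [AP], and this is the class of our $F_N$.
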